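\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\allowdisplaybreaks

\begin{document}

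\title{\textsc{\Large Sharp well-posedness and singularity formation for the Kolmogorov two-equation model of turbulence with vacuum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We consider the Kolmogorov two-equation model on $\T^d$, $d\geq2$, when the turbulent kinetic energy $k$ may vanish. Cuvillier, Fanelli and Salguero proved local well-posedness in $H^s$, $s>1+d/2$, assuming that $\sqrt{k_0}\in H^s$. We prove local well-posedness in every Besov space $B^s_{p,r}$, $1\leq p,r\leq\infty$, which embeds in the Lipschitz class, endpoint included. No hypothesis on the square root is needed: it suffices that $k_0\geq0$ have one more derivative than the velocity. Both the range of indices and this extra derivative are shown to be optimal. Solutions persist as long as $\nabla(u,\om,\sqrt k)\in L^2_t(L^\infty)$.

We also show that, if the damping coefficient of the frequency is at least $1/2$ (Kolmogorov's value is $7/11$), then every solution such that $k_0$ vanishes somewhere, but not identically, breaks down in finite time. The threshold $1/2$ is sharp.
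}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 76F60, 35K65, 35B44 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize Kolmogorov two-equation model; degenerate parabolic system; critical Besov spaces; norm inflation; finite time blow-up.}

\section{Introduction and main results}

This paper concerns the Cauchy problem for the turbulence model introduced by Kolmogorov \cite{Kol}, in the case where the turbulent kinetic energy vanishes in part of the domain. We identify the Besov spaces in which the problem is locally well-posed, and we show that the vanishing forces singularities.

\subsection{The system of equations}

Let $\Omega=\T^d=(\R/2\pi\Z)^d$, with $d\geq2$. The unknowns are the mean velocity $u$, the pressure $\pi$, the mean frequency $\om>0$ of the fluctuations and their mean kinetic energy $k\geq0$. They satisfy
\begin{equation}\label{eq:K}
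\left\{\begin{array}{l}
\pa_tu+u\cdot\nabla u+\nabla\pi-\nu\dv\left(\dfrac k\om\,\D u\right)=0,\qquad \dv u=0,\\[2ex]
\pa_t\om+u\cdot\nabla\om-\alpha_1\dv\left(\dfrac k\om\,\nabla\om\right)=-\alpha_2\,\om^2,\\[2ex]
\pa_tk+u\cdot\nabla k-\alpha_3\dv\left(\dfrac k\om\,\nabla k\right)=-k\,\om+\alpha_4\,\dfrac k\om\,|\D u|^2 .
\end{array}\right.
\end{equation}
Here $\D u$ is the symmetric part of $\nabla u$, and the parameters $\nu,\alpha_1,\dots,\alpha_4$ are positive. Kolmogorov took $\alpha_2=7/11$ (see \cite{MN}). All the diffusion disappears on the set $\{k=0\}$, which we call the \emph{vacuum}. For $k\equiv0$, the velocity solves the Euler equations.

\subsection{Overview of the related literature}

If $k_0$ has a positive lower bound, the system is uniformly parabolic. In that case Mielke and Naumann \cite{MN} constructed global weak solutions, and strong solutions were obtained by Kosewski and Kubica \cite{KK1,KK2} and by Kosewski \cite{Kos}. The weak solutions of Bul\'i\v cek and M\'alek \cite{BM} only require $k_0>0$ and $\log k_0\in L^1$. The question of how the turbulent region invades the vacuum was raised in \cite{MN}.

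Strong solutions with vacuum were first studied by Fanelli and Granero-Belinch\'on \cite{FG1,FG2}, for one-dimensional reductions of \eqref{eq:K}. They introduced the unknown $\sqrt k$, proved local well-posedness in $H^m$, $m\geq2$, and found two blow-up mechanisms. One is of Burgers type, and the other is a growth of $\pa_x^2k$ at a vacuum point.

The work closest to ours is that of Cuvillier, Fanelli and Salguero \cite{CFS}. For $d\geq2$, they proved local existence and uniqueness when $u_0,\om_0,\sqrt{k_0}\in H^s$ and $s>1+d/2$. To our knowledge, this is the best result available in the presence of vacuum. It leaves four questions open.
\begin{itemize}
\item The natural range of spaces, as pointed out in \cite{CFS}, is
\begin{equation}\label{eq:adm}
1\leq p,r\leq\infty,\qquad\mbox{with}\qquad s>1+\frac dp\qquad\mbox{or}\qquad s=1+\frac dp,\ \ r=1 .
\end{equation}
This is exactly the condition for $B^s_{p,r}\hookrightarrow W^{1,\infty}$, and it is the range known for the Euler equations \cite{BCD,PP,GLY}. The energy method of \cite{CFS} needs $p=2$.
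\item The hypothesis on $\sqrt{k_0}$ forces $\nabla^2k_0=0$ on the vacuum. It excludes even the analytic function $k_0=\sum_i(1-\cos x_i)$.
\item The optimality of the condition $s>1+d/2$ is expected in \cite{CFS}, but not proved.
\item It is asked in \cite{CFS} whether the blow-up results extend to $d\geq2$.
\end{itemize}
We answer these four questions.

\subsection{Statement of the main results}

A triplet $(s,p,r)$ satisfying \eqref{eq:adm} is called \emph{admissible}. We measure the regularity of $k$ by weighting its dyadic blocks $\Delta_jk$, which are recalled in Section \ref{s:LP}.

\begin{defi}
For a function $k\geq0$, let $[k]_{s,p,r}$ be the infimum of the numbers $\lam\geq1$ such that
\[
\big\|\sqrt k\big\|_{L^\infty}\leq\lam,\qquad \big\|\nabla\sqrt k\big\|_{L^\infty}\leq\lam,\qquad
\norm{\left(2^{js}\norm{\frac{\Delta_jk}{\sqrt k+\lam2^{-j}}}_{L^p}\right)_{j\geq0}}_{\ell^r}\leq\lam .
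\]
We denote by $\mc K^s_{p,r}$ the set of those $k\geq0$ for which $[k]_{s,p,r}<\infty$.
\end{defi}

For admissible indices, Lemma \ref{l:class} gives
\begin{equation}\label{eq:class}
[k]_{1,\infty,1}\lesssim[k]_{s,p,r}\lesssim1+\min\Big\{\big\|\sqrt k\big\|_{B^s_{p,r}},\ \norm{k}_{B^{s+1}_{p,r}}^{1/2}\Big\}.
\end{equation}
Thus $\mc K^s_{2,2}$ contains the data of \cite{CFS}, and also every non-negative function of $H^{s+1}$.

By a \emph{Lipschitz solution} on $[0,T]$ we mean a distributional solution of \eqref{eq:K} such that $u$, $\om$ and $\sqrt k$ belong to $C([0,T];L^2)\cap L^\infty([0,T];W^{1,\infty})$ and $\inf\om>0$. This is the uniqueness class of \cite{CFS}. We write $C_T(B^s_{p,r})$ for $C([0,T];B^s_{p,r})$ if $r<\infty$, and for $L^\infty([0,T];B^s_{p,r})$ if $r=\infty$.

\begin{thm}\label{t:wp}
Let $(s,p,r)$ be admissible. Assume that
\[
u_0,\om_0\in B^s_{p,r},\qquad\dv u_0=0,\qquad0<\om_*\leq\om_0\leq\om^*,\qquad k_0\in\mc K^s_{p,r}.
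\]
Then \eqref{eq:K} has a unique maximal Lipschitz solution, defined on an interval $[0,T^*[$ with $T^*>0$. For every $T<T^*$, it has the following properties.
\begin{enumerate}[1)]
\item One has $u,\om\in C_T(B^s_{p,r})$ and $\nabla\pi\in C_T(B^{s-1}_{p,r})$, and $[k(t)]_{s,p,r}$ is bounded on $[0,T]$.
\item The function $k$ gains one derivative, up to the vacuum: $\sqrt t\,\norm{k(t)}_{B^{s+1}_{p,r}}$ is bounded on $]0,T]$.
\item If $\sqrt{k_0}\in B^s_{p,r}$, then $\sqrt k\in C_T(B^s_{p,r})$. If $k_0\in B^{s+1}_{p,r}$, then $k\in C_T(B^{s+1}_{p,r})$.
\item If $X_t$ denotes the flow of $u$, then $\{k(t)=0\}=X_t(\{k_0=0\})$.
\item Let $r<\infty$. In each of the two cases of 3), the solution depends continuously on the datum: if a sequence of data converges in the corresponding norms, then the solutions eventually exist on $[0,T]$ and converge in the same norms, uniformly in time.
\end{enumerate}
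\end{thm}

The time $T^*$ does not depend on $(s,p,r)$. In particular, \emph{every} smooth datum with $\om_0>0$ and $k_0\geq0$ generates a smooth local solution. To estimate $T^*$, we set
\[
\Lambda(t):=\norm{u(t)}_{B^1_{\infty,1}}+\big(1+\norm{k(t)}_{L^\infty}^{1/2}\big)\norm{\om(t)}_{B^1_{\infty,1}}+[k(t)]_{1,\infty,1},\qquad\Lambda_0:=\Lambda(0).
\]

\begin{thm}\label{t:cont}
In Theorem \ref{t:wp} one has $T^*\geq c\,\Lambda_0^{-2}$, where $c>0$ only depends on $d$, $\om_*$, $\om^*$ and the parameters. If $T^*<\infty$, then
\begin{equation}\label{eq:crit}
\int_0^{T^*}\big\|\big(\nabla u,\nabla\om,\nabla\sqrt k\big)\big\|_{L^\infty}^2\dd t=\infty .
\end{equation}
\end{thm}

The criterion of \cite{CFS} involves the power $[s]+4$ of the same norm, together with second order derivatives. Moreover, with $\mc E_0=\|(u_0,\om_0,\sqrt{k_0})\|_{H^s}^2$, our bound gives $T^*\gtrsim(1+\mc E_0)^{-2}$, whereas \cite{CFS} gives $T^*\gtrsim(1+\mc E_0)^{-2[s]-4}$.

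The next statement shows that the assumptions of Theorem \ref{t:wp} are optimal.

\begin{thm}\label{t:sharp}
Let $s>0$ and $1\leq p,r\leq\infty$. In each case below, there are smooth data $(u_0^n,1,k_0^n)$, with $k_0^n\geq0$, whose solutions and lifespans $T_n^*$ behave as stated.
\begin{enumerate}[(i)]
\item If $(s,p,r)$ is not admissible: $u_0^n=0$ and $k_0^n\to0$ in $B^{s+1}_{p,r}$, but $T^*_n\to0$.
\item If $(s,p,r)$ is not admissible and $s>1$: $(u_0^n,\sqrt{k_0^n})\to0$ in $B^s_{p,r}$, but $\|\sqrt{k^n(t_n)}\|_{B^s_{p,r}}\to\infty$ for some times $t_n<T^*_n$ with $t_n\to0$.
\item If $s>1$ and $\sigma<s+1$: $u_0^n$ does not depend on $n$, $k_0^n\to0$ in $B^\sigma_{p,r}$ and $T_n^*\to\infty$, but $\norm{u^n(t)}_{B^s_{p,r}}\to\infty$ for every $t>0$.
\end{enumerate}
\end{thm}

Item (ii) covers $H^s$ for $1<s\leq1+d/2$, and confirms the expectation of \cite{CFS}. It relies on the production term of the $k$-equation, and not on the ill-posedness of the Euler equations \cite{BL}. By item (iii), one cannot just assume $k_0\in H^s$ and $k_0\geq0$, however large $s$ is.

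Our last result concerns singularities. We denote by $\overline f$ the mean value of $f$.

\begin{thm}\label{t:blow}
There is a constant $C_d$, only depending on $d$, with the following property. For every datum as in Theorem \ref{t:wp} such that $k_0\not\equiv0$ and $\min k_0=0$, one has
\begin{equation}\label{eq:blow}
\frac{\alpha_3\,\overline{k_0}}{\om^*}\int_0^{T^*}(1+\alpha_2\om^*t)^{1-1/\alpha_2}\dd t\leq C_d .
\end{equation}
Hence, if $\alpha_2\geq1/2$, then $T^*<\infty$ for all such data. If $\alpha_2<1/2$, then $T^*<\infty$ whenever $\alpha_3\overline{k_0}>C_d(1-2\alpha_2)(\om^*)^2$. On the other hand, if $\alpha_2<1/2$ and $h\geq0$ is smooth, then the datum $(0,1,\delta h)$ generates a global smooth solution for all small $\delta>0$.
\end{thm}

So, for Kolmogorov's value of $\alpha_2$, the turbulent region cannot invade the vacuum while the solution is regular, and regularity is always lost in finite time. For $u_0=0$ and constant $\om_0$, the system reduces to the porous medium equation, as noticed in \cite{FG1}, and the phenomenon is then the classical filling of holes \cite{Vaz}. Theorem \ref{t:blow} holds for arbitrary $u_0$ and $\om_0$. The singularity is understood in the sense of \eqref{eq:crit}. We make no claim about weak continuation after $T^*$, nor about global regularity when $\min k_0>0$.

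\medbreak
We now comment on the proof of Theorem \ref{t:wp}. We replace energy estimates by a \emph{pointwise} bound on the dyadic blocks along particle trajectories, from which all exponents $p$ follow at once. Along the trajectory issued from $x$, the function $k$ stays comparable to $k_0(x)$. Hence the block of index $j$ is damped at a rate comparable to $\mu^2$, where $\mu\approx2^j\sqrt{k_0(x)}+\lam$. With the weight in the definition of $\mc K^s_{p,r}$, every error term costs at most one factor $\mu$, and the damping absorbs it.

Several ingredients are borrowed. The unknown $\sqrt k$ comes from \cite{FG1}, and we use the $L^2$ stability estimate of \cite{CFS}. Freezing coefficients along a flow is a known way to Schauder estimates \cite{CHM}, and it was combined with Littlewood-Paley theory in \cite{HWZ}. Our envelopes are a space-dependent form of Tao's frequency envelopes \cite{Tao}, built by the iteration of Rubio de Francia \cite{RdF}. The use of Glaeser's inequality \cite{Gla} for degenerate diffusions goes back to Oleinik \cite{OR}. The proof of Theorem \ref{t:blow} uses De Giorgi's iteration \cite{DiB}, and that of Theorem \ref{t:sharp}(i) adapts the curvature argument of \cite{FG2}.

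\subsection*{Organisation of the paper}

Section \ref{s:LP} contains the weighted Littlewood-Paley tools, and Section \ref{s:apriori} the \textsl{a priori} estimates. Theorems \ref{t:wp} and \ref{t:cont} are proved in Section \ref{s:ex}, Theorem \ref{t:blow} in Section \ref{s:blow}, and Theorem \ref{t:sharp} in Section \ref{s:sharp}.

\section{Tools from Littlewood-Paley theory}\label{s:LP}

Functions on $\Omega$ are viewed as periodic functions on $\R^d$, and convolutions are taken on $\R^d$. The measure of $\Omega$ is normalised to $1$. Fix a smooth radial function $\chi$, equal to $1$ for $|\xi|\leq1/2$ and to $0$ for $|\xi|\geq1$. Set $S_j=\chi(2^{-j}D)$ and $\Delta_j=S_{j+1}-S_j$. Then $S_jf=\overline f$ for $j\leq0$, so the indices $j,l$ of the blocks always run over $\N$. We have
\[
\norm f_{B^s_{p,r}}=|\overline f|+\big\|\big(2^{js}\norm{\Delta_jf}_{L^p}\big)_j\big\|_{\ell^r},
\]
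and we refer to \cite{BCD} for the standard properties of these spaces. Once a level $j$ is fixed, we write
\[
f^\flat:=S_{j-3}f,\qquad f^\sharp:=f-f^\flat=\sum_{l\geq j-3}\Delta_lf,\qquad w_j(z):=2^{jd}\jap{2^jz}^{-d-1},
\]
where $\jap z=(1+|z|^2)^{1/2}$.

A \emph{ring multiplier} of level $j$ is an operator $\Phi=\psi(2^{-j}D)$, where the symbol $\psi$ is smooth, possibly matrix-valued, and supported in $\{1/2\leq|\xi|\leq2\}$. The symbols used below form a bounded set of $C^{d+4}$. The operator $\Delta_j$ is a ring multiplier. If $\Phi$ is one, then so are $2^{-j}\Phi\pa_i$ and $\Phi\PP$, where $\PP$ is the Leray projector. The usual kernel bound gives
\begin{equation}\label{eq:ker}
|\Phi h(x)|\lesssim\int w_j(x-y)\jap{2^j(x-y)}^{-3}|h(y)|\dd y .
\end{equation}
This inequality also holds for $S_{j+i}$ and $2^{-j}\nabla S_{j+i}$ when $|i|\leq3$. Since $3\cdot2^{j-3}<2^{j-1}$, a ring multiplier annihilates any product of at most three factors of the form $f^\flat$. Therefore $\Phi h=\Phi h^\sharp$, and
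\begin{equation}\label{eq:split}
\Phi(fg)=\Phi\big(f^\sharp g+f^\flat g^\sharp\big),\qquad
\Phi\big(h|g|^2\big)=\Phi\big(h^\sharp|g^\flat|^2\big)+\Phi\big(h\,g^\sharp\cdot(g+g^\flat)\big).
\end{equation}

For non-negative sequences, $c_j\preceq c'_j$ means that $c_j\leq\sum_l\Gamma_{j-l}c'_l$ for all $j$, with some non-negative $\Gamma\in\ell^1(\Z)$ which does not depend on the functions considered. This relation is transitive and implies $\norm c_{\ell^r}\lesssim\norm{c'}_{\ell^r}$. For $s>0$, and for $\om$ with values in a fixed compact interval of $]0,\infty[$, we have
\begin{equation}\label{eq:comp}
2^{js}\|f^\sharp\|_{L^p}\preceq2^{js}\norm{\Delta_jf}_{L^p},\qquad
2^{js}\norm{\Delta_j(1/\om)}_{L^p}\preceq2^{js}\norm{\Delta_j\om}_{L^p}.
\end{equation}
The first relation is clear. The second one is Meyer's classical argument. Take $F\in C_c^\infty(\R)$ equal to $1/z$ on the interval, and write $F(\om)-F(\overline\om)=\sum_l\big(F(S_{l+1}\om)-F(S_l\om)\big)$. The derivatives of order $N$ of the $l$-th term are bounded in $L^p$ by $C_N2^{lN}\norm{\Delta_l\om}_{L^p}$. Hence $\norm{\Delta_jF(\om)}_{L^p}\lesssim\sum_l\min\{1,2^{N(l-j)}\}\norm{\Delta_l\om}_{L^p}$, and we choose $N>s$.

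We also recall Glaeser's inequality, which follows from Taylor's formula:
\begin{equation}\label{eq:gla}
|\nabla k|^2\leq2\,\|\nabla^2k\|_{L^\infty}\,k\qquad\mbox{if }k\geq0 .
\end{equation}

Given $\lam\geq1$, we say that $k\geq0$ is \emph{$\lam$-tempered} if $\sqrt{k(y)}\leq6\sqrt{k(x)}+5\lam|x-y|$ for all $x,y$. This is the case if $\|\nabla\sqrt k\|_{L^\infty}\leq\lam$. For a $\lam$-tempered function, the weights
\[
m_j:=\sqrt k+\lam2^{-j}
\]
satisfy
\begin{equation}\label{eq:m}
m_j(y)\lesssim\jap{2^j(x-y)}\,m_j(x),\qquad\mbox{and}\qquad m_l\leq8m_j\quad\mbox{for }l\geq j-3 .
\end{equation}
Thus, up to three factors $m_j$ can be taken out of the integral in \eqref{eq:ker}.

\begin{lemma}\label{l:class}
If $\beta=\sqrt k$ and $\norm{\nabla\beta}_{L^\infty}\leq\lam$, then $\norm{\Delta_jk/m_j}_{L^p}\lesssim\|\beta^\sharp\|_{L^p}$. Moreover, \eqref{eq:class} holds for admissible indices.
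\end{lemma}

\begin{proof}
We have $\Delta_jk=\Delta_j\big(\beta^\sharp(\beta+\beta^\flat)\big)$ and $\beta+|\beta^\flat|\lesssim m_j$. Hence $|\Delta_jk|\lesssim m_j\,w_j*|\beta^\sharp|$, which proves the first claim. With \eqref{eq:comp}, it gives $[k]_{s,p,r}\lesssim1+\norm\beta_{B^s_{p,r}}$. The bound in terms of $\norm k_{B^{s+1}_{p,r}}$ follows from \eqref{eq:gla} and from $m_j\geq\lam2^{-j}$. Finally, the identity $\Delta_jk=S_{j+2}\Delta_jk$ gives
\[
\frac{|\Delta_jk|}{m_j}\lesssim w_j*\frac{|\Delta_jk|}{m_j}\lesssim2^{jd/p}\norm{\frac{\Delta_jk}{m_j}}_{L^p},
\]
whence $[k]_{1,\infty,1}\lesssim[k]_{s,p,r}$.
\end{proof}

The next lemma recovers the Lipschitz norm of $\sqrt k$ from the weighted blocks.

\begin{lemma}\label{l:lip}
Let $k>0$ be smooth and $\lam$-tempered, and set $d_j=2^j\norm{\Delta_jk/m_j}_{L^\infty}$. If $J\in\N$ and $\sqrt{k(x)}<\lam2^{1-J}$, then
\[
|\nabla\sqrt k(x)|\leq C\Big(\lam+\sum_{j\geq J}d_j\Big),
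\]
where $C$ only depends on the dimension.
\end{lemma}

\begin{proof}
Increasing $J$ if necessary, we may assume that $\sqrt{k(x)}\geq\lam2^{-J}$. Then $m_j(x)\leq2\sqrt{k(x)}$ for $j\geq J$. Since $k\leq m_J^2$ and $\Delta_jk=S_{j+2}\Delta_jk$, relations \eqref{eq:ker} and \eqref{eq:m} give
\[
|\nabla S_Jk(x)|\lesssim2^Jm_J(x)^2\lesssim\lam\sqrt{k(x)},\qquad|\nabla\Delta_jk(x)|\lesssim d_j\,m_j(x).
\]
We sum over $j\geq J$ and divide by $\sqrt{k(x)}$.
\end{proof}

An \emph{envelope} with constant $C_*$ is a sequence $(\eps_j)_j$ of non-negative, bounded, periodic functions, not all zero almost everywhere, such that
\begin{equation}\label{eq:env}
\sum_{l\geq j-3}w_j*\eps_l\leq C_*\,\eps_j\qquad\mbox{for all }j\in\N .
\end{equation}
This inequality implies $\inf\eps_0>0$ and $\inf\eps_{j+1}\gtrsim\inf\eps_j$. So an envelope decays at most geometrically.

\begin{lemma}\label{l:env}
Let $s>0$. Let $e_j\geq0$ be continuous periodic functions, not all zero, with $\sum_j2^{js}\norm{e_j}_{L^\infty}<\infty$. Then there is an envelope, with constant $C_*=C_*(s,d)$, such that $e_j\leq\eps_j$ and $2^{js}\norm{\eps_j}_{L^p}\preceq2^{js}\norm{e_j}_{L^p}$ for all $p\in[1,\infty]$.
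\end{lemma}

\begin{proof}
Set $(\mc Me)_j=\sum_{l\geq j-3}w_j*e_l$ and $\gamma_i=\norm{w_0}_{L^1(\R^d)}2^{is}\mathbf 1_{i\leq3}$. Then $\gamma\in\ell^1(\Z)$ and
\[
2^{js}\norm{(\mc Me)_j}_{L^p}\leq\sum_l\gamma_{j-l}\,2^{ls}\norm{e_l}_{L^p}.
\]
Take $C_*=2\norm\gamma_{\ell^1}$ and $\eps=\sum_{n\geq0}C_*^{-n}\mc M^ne$. Then $\mc M\eps\leq C_*\eps$, and the last claim holds with $\Gamma=\sum_nC_*^{-n}\gamma^{*n}$.
\end{proof}

\section{\textsl{A priori} estimates}\label{s:apriori}

In this section, $(u,\om,k)$ is a smooth solution on $[0,T]\times\Omega$ with $k>0$. We write
\[
a:=k/\om,\qquad\theta:=1/\om,\qquad\beta:=\sqrt k .
\]

\subsection{Bounds along the flow}

The maximum principle gives
\begin{equation}\label{eq:om}
\frac{\om_*}{1+\alpha_2\om_*t}\leq\om(t,x)\leq\om^{\max}(t):=\frac{\om^*}{1+\alpha_2\om^*t}.
\end{equation}
We fix constants such that $0<\om_-\leq\om\leq\om_+$ on $[0,T]\times\Omega$. From now on, constants may depend on $d$, $\om_\pm$ and the parameters. They never depend on $j$, nor on the numbers $K$ and $\lam$ introduced below. The maximum principle also gives
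\begin{equation}\label{eq:kmax}
\norm{k(t)}_{L^\infty}\leq\norm{k_0}_{L^\infty}\exp\Big(C\int_0^t\norm{\nabla u}_{L^\infty}^2\Big).
\end{equation}

Let $1\leq K\leq\lam$ be such that $\sqrt{k_0}\leq K$ and $\|\nabla\sqrt{k_0}\|_{L^\infty}\leq\lam$. We define
\[
A(t):=1+\norm{\nabla u}_{L^\infty}+K\norm{\nabla\om}_{L^\infty}+\norm{\nabla\beta}_{L^\infty},
\]
and we assume that
\begin{equation}\label{eq:H}
\lam^2T+\int_0^TA^2\dd t\leq\eta,
\end{equation}
for a small constant $\eta$. Then $k\leq2K^2$, so that
\begin{equation}\label{eq:grad}
|\nabla k|+|\nabla a|\lesssim A\sqrt k .
\end{equation}
Moreover, the flow $X_t:\R^d\to\R^d$ of $u$ preserves the measure, and both $X_t$ and $X_t^{-1}$ are $2$-Lipschitz.

\begin{lemma}\label{l:flow}
If $\eta$ is small enough, then for all $t\in[0,T]$ and all $x$ one has
\begin{equation}\label{eq:flow}
k_0(x)/6\leq k(t,X_t(x))\leq6\,k_0(x).
\end{equation}
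In addition, $k(t)$ is $\lam$-tempered.
\end{lemma}

\begin{proof}
Let $\mc L=\pa_t+u\cdot\nabla-\alpha_3a\Delta$. By \eqref{eq:grad}, we have $|\mc Lk|\leq C_1A^2k$. Set $M(t)=C_2\int_0^t(A^2+\lam^2)$, with $C_2$ large, and take $\eta$ so small that $e^M\leq2$. For fixed $x$, consider the barriers
\[
\phi_+=3e^M\big(k_0(x)+\lam^2|y-X_t(x)|^2\big),\qquad
\phi_-=\tfrac13e^{-M}k_0(x)-\lam^2e^M|y-X_t(x)|^2,
\]
as functions of $(t,y)\in[0,T]\times\R^d$. Since $\sqrt{k_0}$ is $\lam$-Lipschitz, $\phi_-<k<\phi_+$ at $t=0$. These inequalities also hold for large $|y|$.

At a first contact point of $k$ with $\phi_+$, we would have $\mc L\phi_+\leq\mc Lk\leq C_1A^2\phi_+$. But $a=\phi_+/\om$ at that point, and $|u(t,y)-u(t,X_t(x))|\leq A|y-X_t(x)|$. Hence $\mc L\phi_+\geq(M'-2A-C\lam^2)\phi_+$, a contradiction if $C_2$ is large.

At a first contact point with $\phi_-$, we would have $\phi_-=k>0$ and $\mc L\phi_-\geq-C_1A^2\phi_-$. But, since $M'\geq2A$,
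\[
\mc L\phi_-\leq-\tfrac13M'e^{-M}k_0(x)+C\lam^2a\leq(-M'+C\lam^2)\phi_-,
\]
which is again a contradiction. Taking $y=X_t(x)$, we obtain \eqref{eq:flow}. Finally,
\[
\sqrt{k(t,y)}\leq\sqrt{6k_0(X_t^{-1}y)}\leq\sqrt{6k_0(X_t^{-1}x)}+2\sqrt6\,\lam|x-y|\leq6\sqrt{k(t,x)}+5\lam|x-y|.\qedhere
\]
\end{proof}

\subsection{Reformulation of the system and localisation}

Adding $\theta$ to the unknowns makes the system polynomial. Let $\mc F$ be either $\{u,K\om,K\theta\}$ or $\{u,K\om,K\theta,\beta\}$. Every scalar $f\in\mc F\cup\{k\}$ solves
\[
\pa_tf+u\cdot\nabla f-\kappa_f\dv(a\nabla f)=G_f,
\]
where $\kappa_{K\om}=\kappa_{K\theta}=\alpha_1$, $\kappa_k=\kappa_\beta=\alpha_3$, and
\begin{align*}
G_{K\om}&=-\alpha_2K\om^2,&G_{K\theta}&=\alpha_2K-2\alpha_1\,\frac kK\,|\nabla(K\theta)|^2,\\
G_k&=-k\om+\alpha_4\,a\,|\D u|^2,&G_\beta&=-\frac{\beta\om}2+\beta\theta\Big(\frac{\alpha_4}2|\D u|^2+\alpha_3|\nabla\beta|^2\Big).
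\end{align*}

Fix a point $x$ and a level $j$. We freeze the coefficients along the trajectory of $x$, by setting
\[
v(t):=u(t,X_t(x)),\qquad b(t):=a(t,X_t(x)),\qquad\mu:=2^j\sqrt{k_0(x)}+\lam .
\]
By Lemma \ref{l:flow}, $m_j(t,X_t(x))\approx2^{-j}\mu$. With $\kappa_u=\nu/2$, every $f\in\mc F\cup\{k\}$ satisfies
\[
\pa_tf+v\cdot\nabla f-\kappa_fb\,\Delta f=R_f,
\]
where
\begin{align*}
R_f&=-(u-v)\cdot\nabla f+\kappa_f\dv\big((a-b)\nabla f\big)+G_f\qquad\mbox{if }f\neq u,\\
R_u&=\PP Z,\qquad Z:=-(u-v)\cdot\nabla u+\nu\dv\big((a-b)\D u\big).
\end{align*}
Notice also that $\nabla\pi=({\rm Id}-\PP)Z$.

The function $f(t,\cdot+X_t(x))$ solves a heat equation whose coefficient only depends on time. So, for any ring multiplier $\Psi$ of level $j$, and with $\Theta(t)=\kappa_f\int_0^tb$, we have
\[
\Psi f(t,X_t(x))=\big(e^{\Theta(t)\Delta}\Psi f(0)\big)(x)+\int_0^t\big(e^{(\Theta(t)-\Theta(\tau))\Delta}\Psi R_f(\tau)\big)(X_\tau(x))\dd\tau .
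\]
For $\vartheta\geq0$ we can write $e^{\vartheta\Delta}\Psi=e^{-4^j\vartheta/8}\Phi$, where $\Phi$ is a ring multiplier whose symbol is bounded in $C^{d+4}$ uniformly in $\vartheta$ and $j$. Moreover, \eqref{eq:flow} and \eqref{eq:H} give $4^j(\Theta(t)-\Theta(\tau))/8\geq c\mu^2(t-\tau)-C$. Therefore
\begin{equation}\label{eq:duh}
|\Psi f(t,X_t(x))|\lesssim e^{-c\mu^2t}\sup_\Phi|\Phi f(0,x)|+\int_0^te^{-c\mu^2(t-\tau)}\sup_\Phi|\Phi R_f(\tau,X_\tau(x))|\dd\tau,
\end{equation}
where $\Phi$ ranges over a bounded family of ring multipliers of level $j$.

\subsection{Estimates for the localised system}

The main estimate says that envelopes are transported by the flow.

\begin{prop}\label{p:main}
Let $(\eps_j)_j$ be an envelope with constant $C_*$. Assume that, at $t=0$, one has $|\Delta_jf|\leq\eps_j$ for $f\in\mc F$, and $|\Delta_jk|\leq m_j\eps_j$, for all $j$. If \eqref{eq:H} holds with $\eta$ small enough, then at every point $(t,X_t(x))$ one has
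\begin{equation}\label{eq:main}
\sum_{f\in\mc F}|\Delta_jf|+\frac{|\Delta_jk|}{m_j}\lesssim\eps_j(x).
\end{equation}
If in addition $A\leq\lam$ on $[0,T]$, then at the same point
\begin{align}
2^j|\Delta_jk|&\lesssim\min\Big\{t^{-1/2}\eps_j(x),\ 2^j\,w_j*|k_0^\sharp|(x)\Big\}+\lam\,\eps_j(x),\label{eq:gain}\\
|\Delta_j\nabla\pi|&\lesssim\lam^22^j\eps_j(x).\label{eq:pi}
\end{align}
Here $\eta$ and the implicit constants also depend on $C_*$.
\end{prop}

\begin{proof}
Let $Q$ be the smallest number such that, for all $j,t,x$ and all $f\in\mc F$,
\begin{equation}\label{eq:Q}
\max\Big\{|\Delta_jf|,\frac{|\Delta_jk|}{m_j}\Big\}(t,X_t(x))\leq Q\eps_j(x),\qquad
\big\|\big(\sqrt k\,\nabla\Delta_jf\big)(t,X_t(x))\big\|_{L^2_t(0,T)}\leq Q\eps_j(x).
\end{equation}
It is finite, because the solution is smooth and the envelope decays at most geometrically. We shall prove that $Q\lesssim1+\sqrt\eta\,Q$.

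Fix $j$, $x$ and a time $\tau$. Set $\xi=X_\tau(x)$ and
\[
\varrho(y):=\jap{2^j(y-\xi)},\qquad\Sigma:=\sum_{l\geq j-3}\eps_l\circ X_\tau^{-1}.
\]
Since $X_\tau$ is bi-Lipschitz and preserves the measure, \eqref{eq:ker} and \eqref{eq:env} give the following rule, for any ring multiplier $\Phi$ of level $j$:
\begin{equation}\label{eq:rule}
|h|\leq\varrho^3\,\Sigma\qquad\Longrightarrow\qquad|\Phi h(\xi)|\lesssim\eps_j(x).
\end{equation}
We put $n_f=1$ for $f\in\mc F$, and $n_k=2^{-j}\mu$. By \eqref{eq:m}, \eqref{eq:grad} and \eqref{eq:Q}, we have
\begin{equation}\label{eq:list}
\begin{gathered}
|f^\sharp|\lesssim Qn_f\varrho\,\Sigma,\qquad|\nabla f^\flat|\lesssim An_f\varrho\qquad\mbox{for }f\in\mc F\cup\{k\},\\
|u-v|\lesssim A2^{-j}\varrho,\qquad|\nabla a|\lesssim A2^{-j}\mu\varrho,\qquad|a-b|\lesssim A4^{-j}\mu\varrho^2 .
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 1: products.}
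By \eqref{eq:split}, $\Delta_ja=\Delta_j(k^\sharp\theta+k^\flat\theta^\sharp)$. From $k\lesssim Km_j$ we get $|k^\flat|\lesssim Km_j$, while $|\theta^\sharp|\leq K^{-1}Q\Sigma$. So \eqref{eq:rule} yields $|\Delta_ja(\xi)|\lesssim Qm_j(\xi)\eps_j(x)$. This holds at every point and at every level. Summing over the levels $l\geq j-3$, we obtain a bound for $a^\sharp$. The same argument applies to the other products, where we use $\beta\lesssim K$. We find
\begin{equation}\label{eq:prod}
|a^\sharp|+|(k\om)^\sharp|\lesssim Q\,2^{-j}\mu\,\varrho\,\Sigma,\qquad
|(K\om^2)^\sharp|+|(\beta\om)^\sharp|+|(\beta\theta)^\sharp|\lesssim Q\,\Sigma .
\end{equation}
The terms containing $\beta$ are only considered when $\beta\in\mc F$.

\medskip\noindent\emph{Step 2: transport and diffusion.}
We split $f=f^\flat+f^\sharp$. Since $\dv u=0$ and $v$ is constant in space,
\begin{equation}\label{eq:tr}
\Phi\big((u-v)\cdot\nabla f\big)=\Phi\big(u^\sharp\cdot\nabla f^\flat\big)+\Phi\dv\big((u-v)f^\sharp\big).
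\end{equation}
By \eqref{eq:rule} and \eqref{eq:list}, both terms are $O\big(n_fAQ\eps_j(x)\big)$ at the point $\xi$. Similarly,
\[
\Phi\pa_i\big((a-b)\pa_{i'}f\big)=\Phi\pa_i\big(a^\sharp\pa_{i'}f^\flat\big)+\Phi\pa_i\pa_{i'}\big((a-b)f^\sharp\big)-\Phi\pa_i\big(f^\sharp\pa_{i'}a\big).
\]
Each derivative next to $\Phi$ costs a factor $2^j$. By \eqref{eq:rule}, \eqref{eq:list} and \eqref{eq:prod}, the three terms are $O\big(n_f\mu AQ\eps_j(x)\big)$ at $\xi$. As $\mu\geq1$, we obtain in particular
\begin{equation}\label{eq:Z}
|\Phi Z(\xi)|\lesssim\mu AQ\,\eps_j(x).
\end{equation}

\medskip\noindent\emph{Step 3: source terms.}
By \eqref{eq:prod}, the terms of $G_f$ without derivatives contribute $O\big(n_fQ\eps_j(x)\big)$. The other terms have the form $h|g|^2$. Here $g$ is the gradient, or the symmetric gradient, of an element of $\mc F$, so $|g|\lesssim A$. The coefficient $h$ equals $a$, $k/K$ or $\beta\theta$, when $f$ is respectively $k$, $K\theta$ or $\beta$. We use the second identity in \eqref{eq:split}.

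For $f=k$ and $f=\beta$, \eqref{eq:prod} gives $|\Phi(h^\sharp|g^\flat|^2)(\xi)|\lesssim n_fA^2Q\eps_j(x)$. For $f=K\theta$, we have $|h^\sharp|\lesssim K^{-1}Q2^{-j}\mu\varrho\,\Sigma$. We also have $|g^\flat|\lesssim\min\{A,2^jK\}$, because $\theta$ is bounded. Hence the same term is $O\big(\mu AQ\eps_j(x)\big)$ in this case.

In all three cases, $|h|\lesssim n_f\varrho\sqrt k$. Changing variables by the flow in \eqref{eq:ker}, we get
\[
\big|\Phi\big(h\,g^\sharp\cdot(g+g^\flat)\big)(\xi)\big|\lesssim n_fA(\tau)H(\tau),
\]
where
\[
H(\tau):=\sum_{f'\in\mc F}\ \sum_{l\geq j-3}\int w_j(x-z)\,\big(\sqrt k\,|\nabla\Delta_lf'|\big)(\tau,X_\tau(z))\dd z .
\]
By Minkowski's inequality, \eqref{eq:Q} and \eqref{eq:env}, we have $\norm H_{L^2(0,T)}\lesssim Q\eps_j(x)$.

\medskip\noindent\emph{Step 4: integration in time.}
We have shown that
\begin{equation}\label{eq:R}
|\Phi R_f(\tau,X_\tau(x))|\lesssim n_f\Big(\big(\mu A+A^2\big)Q\,\eps_j(x)+AH\Big)(\tau).
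\end{equation}
The assumption on the datum and \eqref{eq:rule} give $|\Phi f(0,x)|\lesssim n_f\eps_j(x)$. Let $E(t)=e^{-c\mu^2t}\mathbf 1_{t>0}$, and define $\norm y_\mu=\norm y_{L^\infty(0,T)}+\mu\norm y_{L^2(0,T)}$. Young's inequality in time gives
\[
\norm E_\mu\lesssim1,\qquad\norm{E*y}_\mu\lesssim\min\big\{\norm y_{L^1},\ \mu^{-1}\norm y_{L^2}\big\}.
\]
We use the $L^2$ bound for the term $\mu A$ in \eqref{eq:R}, and the $L^1$ bound for $A^2$ and $AH$. Since $\norm A_{L^2}\leq\sqrt\eta$, estimate \eqref{eq:duh} becomes
\[
\norm{\Psi f(t,X_t(x))}_\mu\lesssim n_f\big(1+\sqrt\eta\,Q\big)\eps_j(x).
\]
We apply this with $\Psi=\Delta_j$ and with $\Psi=2^{-j}\nabla\Delta_j$. Along the trajectory, $2^j\sqrt k\lesssim\mu$ and $m_j\approx n_k$. It follows that $Q\lesssim1+\sqrt\eta\,Q$. For small $\eta$ we get $Q\lesssim1$, which proves \eqref{eq:main}.

Assume now that $A\leq\lam$, so that $A\leq\mu$. By \eqref{eq:R}, the integral in \eqref{eq:duh} for $f=k$ is bounded by a constant times
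\[
2^{-j}\mu\,\Big(\mu\lam\,\eps_j(x)\norm E_{L^1}+\lam\norm H_{L^2}\norm E_{L^2}\Big)\lesssim2^{-j}\lam\,\eps_j(x).
\]
The first term in \eqref{eq:duh} is controlled by $2^{-j}\mu e^{-c\mu^2t}\eps_j(x)\lesssim2^{-j}t^{-1/2}\eps_j(x)$, and also by $w_j*|k_0^\sharp|(x)$. This proves \eqref{eq:gain}. Finally, \eqref{eq:pi} follows from \eqref{eq:Z} and $\mu\leq2^{j+1}\lam$.
\end{proof}

\subsection{Estimates in Besov spaces}

Given $s>0$ and $p\in[1,\infty]$, we attach three \emph{profiles} to the solution:
\[
c^i_j(t):=2^{js}\Big(\norm{\Delta_ju}_{L^p}+\norm{\Delta_j\om}_{L^p}+\|q^i_j\|_{L^p}\Big),\qquad i=0,1,2,
\]
where
\[
q^0_j=\frac{\Delta_jk}{\sqrt k+2^{-j}},\qquad q^1_j=\Delta_j\sqrt k,\qquad q^2_j=2^j\Delta_jk .
\]

\begin{cor}\label{c:besov}
Let $M\geq1$. Instead of \eqref{eq:H}, assume that $T\leq M$, and that $\om\geq1/M$ and $\|(u,\om,\sqrt k)\|_{W^{1,\infty}}\leq M$ on $[0,T]$. Then
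\[
\sup_{[0,T]}c^i_j\preceq c^i_j(0)\quad(i=0,1,2),\qquad
\sup_{t\in[0,T]}\Big(\sqrt t\,c^2_j(t)+2^{j(s-1)}\norm{\Delta_j\nabla\pi(t)}_{L^p}\Big)\preceq c^0_j(0).
\]
The sequence $\Gamma$ implicit in $\preceq$ only depends on $M$, $s$, $d$ and the parameters.
\end{cor}

\begin{proof}
Take $K=M$ and $\lam=4M^2$, so that $A\leq\lam$. Then \eqref{eq:H} holds on every interval of length $\eta/(2\lam^2)$. On the first such interval, apply Lemma \ref{l:env} to
\begin{equation}\label{eq:e}
e_j=\sum_{f\in\mc F}|\Delta_jf(0)|+\frac{|\Delta_jk_0|}{m_j(0)} .
\end{equation}
(If all the $e_j$ vanish, the solution is constant in space and there is nothing to prove.) By \eqref{eq:comp}, when $\beta\notin\mc F$ we have $2^{js}\norm{\eps_j}_{L^p}\preceq c^0_j(0)\leq c_j^2(0)$. When $\beta\in\mc F$, Lemma \ref{l:class} gives $2^{js}\norm{\eps_j}_{L^p}\preceq c^1_j(0)$. Since $X_t$ preserves the measure, the claims on this interval follow by taking $L^p$ norms in Proposition \ref{p:main}. We then iterate over a bounded number of intervals, using the transitivity of $\preceq$.
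\end{proof}

\section{Local existence and uniqueness of solutions}\label{s:ex}

We use two facts from \cite{CFS}. The first one is contained in Theorems 1.1 and 1.2 of that paper, and the second one is proved in its Subsection 4.2.
\begin{enumerate}[(F1)]
\item A smooth datum with $\om_0>0$ and $k_0>0$ generates a smooth local solution with $k>0$. It can be continued as long as $\|(u,\om,\sqrt k)\|_{W^{2,\infty}}$ stays bounded.
\item Any two Lipschitz solutions on $[0,T]$ satisfy
\[
\sup_{[0,T]}\big\|\big(u_1-u_2,\om_1-\om_2,\sqrt{k_1}-\sqrt{k_2}\big)\big\|_{L^2}\leq C\,\big\|\big(u_1-u_2,\om_1-\om_2,\sqrt{k_1}-\sqrt{k_2}\big)(0)\big\|_{L^2}.
\]
The constant only depends on $T$, the parameters, and bounds for $\|(u_i,\om_i,\sqrt{k_i})\|_{W^{1,\infty}}$ and $\|1/\om_i\|_{L^\infty}$.
\end{enumerate}
Uniqueness follows from (F2). By \eqref{eq:class}, the data of Theorem \ref{t:wp} satisfy $\Lambda_0<\infty$.

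\subsection{Local existence of solutions}\label{ss:ex}

Let $\rho_n\geq0$ be a mollifier supported in the ball of radius $2^{-n}$. We set
\begin{equation}\label{eq:app}
u_0^n=\rho_n*u_0,\qquad\om_0^n=\rho_n*\om_0,\qquad k_0^n=\rho_n*k_0+4^{-n}\Lambda_0^2 .
\end{equation}
Then $(u_0^n,\om_0^n,\sqrt{k_0^n})$ converges uniformly to $(u_0,\om_0,\sqrt{k_0})$. Jensen's inequality gives
\[
\|\nabla\sqrt{k_0^n}\|_{L^\infty}\leq\|\nabla\sqrt{k_0}\|_{L^\infty},\qquad
\sqrt{k_0(y)}\leq\sqrt{\rho_n*k_0(x)}+2^{1-n}\Lambda_0\leq3\sqrt{k_0^n(x)}
\]
for $|x-y|\leq2^{-n}$. Since $\Delta_jk_0^n=\rho_n*\Delta_jk_0$, we deduce that, for all $j$, $p$ and $\lam$,
\[
\norm{\frac{\Delta_jk_0^n}{\sqrt{k_0^n}+\lam2^{-j}}}_{L^p}\leq3\norm{\frac{\Delta_jk_0}{\sqrt{k_0}+\lam2^{-j}}}_{L^p}.
\]
In particular, the profiles $c^0$ and $c^2$ of the approximate data are at most three times those of the datum.

When $\sqrt{k_0}\in B^s_{p,r}$, we also use a second approximation, namely $k_0^n=(\rho_n*\sqrt{k_0}+2^{-n})^2$. It increases neither $\|\nabla\sqrt{k_0}\|_{L^\infty}$ nor the profile $c^1$. By Lemma \ref{l:class}, its weighted blocks $2^j\norm{\Delta_jk_0^n/m_j}_{L^\infty}$ are dominated by a fixed summable sequence. Hence their sum converges to the corresponding sum for $k_0$.

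Take $K=1+\norm{k_0}_{L^\infty}^{1/2}$, $\lam=2\Lambda_0$ and $\mc F=\{u,K\om,K\theta\}$. For both approximations and for large $n$, the functions \eqref{eq:e} satisfy $\sum_j2^j\norm{e_j}_{L^\infty}\lesssim\Lambda_0$. We use Lemma \ref{l:env} with $s=1$, and we fix the corresponding $\eta$ in Proposition \ref{p:main}. Consider the smooth solutions given by (F1), and denote by $A_n$ and $\Lambda_n$ the associated quantities. As long as \eqref{eq:H} holds, estimate \eqref{eq:main} and Lemma \ref{l:lip} with $J=0$ give
\begin{equation}\label{eq:unif}
A_n(t)+\Lambda_n(t)\leq C_0\Lambda_0 .
\end{equation}
Therefore, equality cannot occur in \eqref{eq:H} before the time
\[
T_0:=\frac{\eta}{2(4+C_0^2)\Lambda_0^2}.
\]
By Corollary \ref{c:besov} with $s=3$ and $p=\infty$, and by (F1), the solutions do not break down before $T_0$ either.

By (F2) and \eqref{eq:unif}, the sequence $(u^n,\om^n,\sqrt{k^n})$ converges uniformly on $[0,T_0]\times\Omega$. For $s=1$ and $p=\infty$, Corollary \ref{c:besov} bounds the profiles $c^0$ by a summable sequence which does not depend on $n$ and $t$. So the gradients of $u^n$, $\om^n$ and $k^n$ converge uniformly too. The limit is a Lipschitz solution, and by (F2) it is the same for both approximations. Every dyadic block converges uniformly. Hence the limit satisfies \eqref{eq:om}, \eqref{eq:kmax}, \eqref{eq:flow}, the bound $\Lambda(t)\lesssim\Lambda_0$, and the conclusions of Corollary \ref{c:besov}.

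Items 1)--4) of Theorem \ref{t:wp} follow on $[0,T_0]$. As for time continuity when $r<\infty$, each block is continuous in time, and the supremum in time of the relevant profile belongs to $\ell^r$.

For the moment, let $T^*$ be the supremum of the times $T$ such that there is a Lipschitz solution on $[0,T]$ with $\Lambda$ bounded. Then $T^*\geq T_0$. If $T^*<\infty$, then $\Lambda(t)\to\infty$ as $t\to T^*$, since otherwise we could restart the construction. Any interval $[0,T]$ with $T<T^*$ is covered by finitely many steps of the construction. Thus items 1)--4) hold on $[0,T]$, and so do the estimates of Corollary \ref{c:besov}.

\subsection{The continuation criterion}

We now prove \eqref{eq:crit}. This will also show that no Lipschitz solution reaches the time $T^*$, so $T^*$ is the maximal time of Theorem \ref{t:wp}.

Assume that $T^*<\infty$ and that the integral in \eqref{eq:crit} is finite. By \eqref{eq:om} and \eqref{eq:kmax}, we can fix $\om_\pm$ and $K$ such that $\om_-\leq\om\leq\om_+$ and $\sqrt k\leq K-1$ on $[0,T^*[$. This fixes the constant $\eta$ of Proposition \ref{p:main} for $s=1$. Since $A\in L^2(0,T^*)$, we have $\liminf_{t\to T^*}(T^*-t)A(t)^2=0$. So, given $\eta'>0$, there is $t_0<T^*$ such that
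\[
\lam^2(T^*-t_0)+\int_{t_0}^{T^*}A^2\dd t\leq\eta',\qquad\mbox{where}\quad\lam:=K+A(t_0).
\]

We approximate the solution at time $t_0$ as in \eqref{eq:app}. Fix $T\in\,]t_0,T^*[$. Let $T_n$ be the supremum of the times $t\leq T$ such that the $n$-th smooth solution exists on $[t_0,t]$ and satisfies \eqref{eq:H} on that interval. On $[t_0,T_n[$, Proposition \ref{p:main} gives
\begin{equation}\label{eq:cbar}
2^j\big\|\big(\Delta_ju^n,\Delta_j\om^n,\Delta_jk^n/m_j\big)\big\|_{L^\infty}\leq\bar c_j,
\end{equation}
for a summable sequence $(\bar c_j)_j$ which depends neither on $n$ nor on $T$. By Lemma \ref{l:lip}, $A_n$ is bounded there, uniformly in $n$ and $T$. As before, the solution extends beyond $T_n$. Hence either $T_n=T$, or equality holds in \eqref{eq:H} on $[t_0,T_n]$.

By (F2), $(u^n,\om^n,k^n)-(u,\om,k)$ tends to $0$ uniformly on $[t_0,T_n]\times\Omega$. The same holds for the gradients, because the high frequencies of both solutions are uniformly small in $W^{1,\infty}$. Choose $J$ such that $\sum_{j\geq J}\bar c_j\leq\lam$. Where $\sqrt{k^n}<\lam2^{1-J}$, Lemma \ref{l:lip} gives $|\nabla\sqrt{k^n}|\leq C\lam$. Elsewhere, $k^n$ is bounded from below, so $|\nabla\sqrt{k^n}|\leq\|\nabla\sqrt k\|_{L^\infty}+o(1)$. Thus, for large $n$,
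\[
A_n\leq A+C\lam\qquad\mbox{on }[t_0,T_n],
\]
where $C$ only depends on $d$. The left-hand side of \eqref{eq:H} is then at most $C'\eta'$, with $C'=C'(d)$. We choose $\eta'<\eta/C'$ at the outset, and we conclude that $T_n=T$ for large $n$.

Passing to the limit in \eqref{eq:cbar} and in the bound for $A_n$, we see that $\Lambda$ is bounded on $[t_0,T]$, independently of $T<T^*$. This contradicts the definition of $T^*$. Theorem \ref{t:cont} is proved.

\subsection{Continuity with respect to the data}

Let $r<\infty$, and let a sequence of data converge as in item 5). Put $i=1$ in the first case of item 3), and $i=2$ in the second one. By \eqref{eq:class} and Subsection \ref{ss:ex}, the solutions exist on a common interval $[0,T_0]$, with uniform Lipschitz bounds. By (F2), $(u^n,\om^n,\sqrt{k^n})$ converges uniformly, hence so does each dyadic block.

The initial profiles $c^i(0)$ converge in $\ell^r$, so their tails are uniformly small. By Corollary \ref{c:besov}, the tails of $\sup_{[0,T_0]}c^i$ are uniformly small as well. This gives the convergence on $[0,T_0]$. For large $n$, the time $T_0$ is bounded from below in terms of the norm of the limit solution on $[0,T]$ and of \eqref{eq:om}. So we reach any $T<T^*$ in finitely many steps. The proof of Theorem \ref{t:wp} is complete.

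\section{Singularity formation}\label{s:blow}

We introduce a new time variable and a new unknown:
\begin{equation}\label{eq:tau}
\tau(t):=\frac{\alpha_3}{\om^*}\int_0^t(1+\alpha_2\om^*t')^{1-1/\alpha_2}\dd t',\qquad
v(\tau(t),x):=(1+\alpha_2\om^*t)^{1/\alpha_2}\,k(t,x).
\end{equation}
Since $\om\leq\om^{\max}$ and the production term is non-negative, we get
\begin{equation}\label{eq:super}
\pa_\tau v+\widetilde u\cdot\nabla v-\dv(b\,v\,\nabla v)\geq0,\qquad\dv\widetilde u=0,\qquad b\geq1,
\end{equation}
where $\widetilde u=u/\tau'$ and $b=\om^{\max}/\om$. By item 2) of Theorem \ref{t:wp}, the function $v$ is locally Lipschitz in $(\tau,x)$ for $\tau>0$, and \eqref{eq:super} holds almost everywhere. The next lemma shows that the vacuum must be filled, whatever the drift.

\begin{lemma}\label{l:fill}
There is $C_d$, only depending on $d$, with the following property. If $v\geq0$ is as above on $[0,\tau_*[$, and $\overline{v(0)}\,\tau_*>C_d$, then $\min v(\tau)>0$ for some $\tau<\tau_*$.
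\end{lemma}

\begin{proof}
Rescaling $v$ and $\tau$, we may assume that $\overline{v(0)}=1$. Let $F$ be convex, non-increasing and $C^{1,1}$. We multiply \eqref{eq:super} by $F'(v)$ and integrate. The drift disappears, and for $\tau'<\tau''$ we obtain
\begin{equation}\label{eq:ent}
\int_\Omega F(v(\tau''))+\int_{\tau'}^{\tau''}\!\!\int_\Omega F''(v)\,v\,|\nabla v|^2\leq\int_\Omega F(v(\tau')).
\end{equation}
The choice $F(v)=-v$ gives $\overline{v(\tau)}\geq1$. All the constants below only depend on $d$. Set $q=2d/(d-1)$, so that $q>2$ and $H^1\hookrightarrow L^q$.

Take first $F(v)=(1+v)^{-1/d}$, and define $g(v)=\int_0^v\sqrt{zF''(z)}\dd z$. The function $g$ is increasing and grows like $v^{1/q}$, so $v\leq\frac12+Cg(v)^q$. Let $\delta>0$ be small. Since $0<F\leq1$, \eqref{eq:ent} provides a time $\tau_0<\delta^{-2}$ at which $\norm{\nabla g(v)}_{L^2}\leq\delta$. At that time,
\[
\big\|g(v)-\overline{g(v)}\big\|_{L^q}\leq C\delta,\qquad\norm{g(v)}_{L^q}\geq c>0,
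\]
where the second bound comes from $\overline v\geq1$. For small $\delta$, it follows that $\overline{g(v)}\geq c/2$. Define $\ell>0$ by $g(2\ell)=c/4$. Chebyshev's inequality gives
\[
|\{v(\tau_0)<2\ell\}|\leq C\delta^2 .
\]

Next, set $\ell_n=(1+2^{-n})\ell$ and $z_n=(\ell_n-\max\{v,\ell\})_+$. Suppose that $\tau_n$ has been chosen, and let $y_n=|\{v(\tau_n)<\ell_n\}|$. For $\tau\geq\tau_n$, inequality \eqref{eq:ent} with $F(v)=(\ell_n-v)_+^2$ gives
\begin{equation}\label{eq:dg}
\int_\Omega(\ell_n-v(\tau))_+^2+2\ell\int_{\tau_n}^\tau\norm{\nabla z_n}_{L^2}^2\leq4\ell^2y_n .
\end{equation}
So we can choose $\tau_{n+1}\in\,]\tau_n,\tau_n+2^{-n}[$ such that $\norm{z_n(\tau_{n+1})}_{H^1}^2\leq C2^ny_n$. On the set $\{v<\ell_{n+1}\}$ we have $z_n\geq2^{-n-1}\ell$. Sobolev's inequality then yields
\[
y_{n+1}\leq\big(C8^ny_n\big)^{q/2}.
\]
Since $q/2>1$ and $y_0\leq C\delta^2$, we can fix $\delta=\delta(d)$ so that $y_n\to0$. By \eqref{eq:dg}, $v(\tau_0+2)\geq\ell$. The lemma follows with $C_d=\delta^{-2}+2$.
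\end{proof}

\begin{proof}[Proof of Theorem \ref{t:blow}]
By item 4) of Theorem \ref{t:wp}, $\min k(t)=0$ for all $t<T^*$. So Lemma \ref{l:fill} gives $\overline{k_0}\,\tau(T^*)\leq C_d$, which is \eqref{eq:blow}. We have $\tau(\infty)=\infty$ if $\alpha_2\geq1/2$, and
\[
\tau(\infty)=\frac{\alpha_3}{(1-2\alpha_2)(\om^*)^2}\qquad\mbox{if }\alpha_2<1/2 .
\]
This proves both blow-up claims.

For data of the form $(0,1,k_0)$, the energy identity gives $u\equiv0$, and \eqref{eq:om} gives $\om=\om^{\max}$. Then \eqref{eq:K} is equivalent, through \eqref{eq:tau}, to the porous medium equation
\begin{equation}\label{eq:pme}
\pa_\tau v=\dv(v\nabla v).
\end{equation}
Hence, by Theorem \ref{t:wp}, \eqref{eq:pme} has a smooth solution $v$ with datum $h$ on some interval $[0,\tau_1]$. The function $\delta v(\delta\tau,x)$ solves \eqref{eq:pme} on $[0,\tau_1/\delta]$. If $\alpha_2<1/2$ and $\delta\leq\tau_1/\tau(\infty)$, it yields a global smooth solution of \eqref{eq:K} with datum $(0,1,\delta h)$.
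\end{proof}

\section{Optimality of the assumptions}\label{s:sharp}

We prove Theorem \ref{t:sharp}. Since $\om_0=1$, we always have $\om=\om^{\max}=(1+\alpha_2t)^{-1}$.

Let $W\in C_c^\infty(B(0,1))$ and $m\in\{1,2\}$. By Bernstein's inequalities, the $L^p$ norm of $2^{j(m+d/p)}2^{-mi}\Delta_j\big(W(2^i\cdot)\big)$ is $O(2^{-|i-j|})$. Therefore
\begin{equation}\label{eq:lac}
W_{m,n}:=\sum_{i=1}^n2^{-mi}W(2^i\cdot)\qquad\mbox{satisfies}\qquad\norm{W_{m,n}}_{B^{m+d/p}_{p,r}}\lesssim n^{1/r}.
\end{equation}
If $(s,p,r)$ is not admissible, there is $\gamma\in\,]0,1[$ such that
\begin{equation}\label{eq:small}
n^{-\gamma}W_{m,n}\longrightarrow0\qquad\mbox{in }B^{s+m-1}_{p,r}.
\end{equation}
Indeed, if $s=1+d/p$ we take $\gamma>1/r$. If $s<1+d/p$, we use \eqref{eq:lac} with $r=\infty$ and an embedding.

\subsection{Collapse of the lifespan}

We prove (i). Take $W\geq0$ equal to $|x|^2$ near the origin, and set $k_0^n=n^{-\gamma}W_{2,n}$. The corresponding solution $v$ of \eqref{eq:pme} is smooth for $\tau<\tau(T_n^*)$, and $v(\tau,0)=0$ because the vacuum does not move. Hence $\nabla v(\tau,0)=0$. Differentiating \eqref{eq:pme} twice, we see that the Hessian $\mathsf H=\nabla^2v(\tau,0)$ solves
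\[
\mathsf H'=({\rm tr}\,\mathsf H)\,\mathsf H+2\,\mathsf H^2,\qquad\mathsf H(0)=2n^{1-\gamma}\,{\rm Id}.
\]
This solution blows up at $\tau=n^{\gamma-1}/(2(d+2))$. Thus $T_n^*\to0$.

\subsection{Norm inflation}

Items (ii) and (iii) rest on the description of solutions with small $k$.

\begin{lemma}\label{l:lin}
Let $U$ be a smooth solution of the Euler equations on $[0,T]$, with flow $Y_t$. Let $k_0^L\geq0$ be smooth and tend to $0$ in $B^2_{\infty,1}$ as $L\to\infty$. Then, for large $L$, the solution with datum $(U(0),1,k_0^L)$ exists on $[0,T]$, and $u^L\to U$ in $C([0,T];C^1)$. If $X^L_t$ is the flow of $u^L$, then, uniformly on $[0,T]\times\Omega$,
\[
k^L(t,X_t^L(x))=k_0^L(x)\big(\mc G(t,x)+o(1)\big),\qquad
\mc G(t,x):=\exp\int_0^t\Big(\frac{\alpha_4}{\om}|\D U|^2(t',Y_{t'}(x))-\om\Big)\dd t' .
\]
\end{lemma}

\begin{proof}
The triplet $(U,\om^{\max},0)$ solves \eqref{eq:K}. By item 5) of Theorem \ref{t:wp}, $(u^L,k^L)\to(U,0)$ in $C([0,T];C^1\times C^2)$. By \eqref{eq:gla}, $|\dv(k^L\nabla k^L)|\lesssim\|\nabla^2k^L\|_{L^\infty}k^L=o(1)\,k^L$. It remains to integrate the equation for $k^L$ along $X^L_t$.
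\end{proof}

\begin{proof}[Proof of (ii)]
The assumptions imply $p<\infty$. Take a divergence-free $W$ with $|\D W(0)|=1$, and set $u_0^n=n^{-\gamma}W_{1,n}$ and $N=n^{1-\gamma}$. By \eqref{eq:lac} and \eqref{eq:small},
\[
u_0^n\to0\ \mbox{ in }B^s_{p,r},\qquad|\D u_0^n(0)|=N,\qquad\norm{u_0^n}_{B^1_{\infty,1}}\lesssim N .
\]
Apply Subsection \ref{ss:ex} to the datum $(u_0^n/N,1,0)$, and rescale time. We find that the Euler solution $U$ with datum $u_0^n$ is smooth on $[0,c/N]$, with $\norm U_{B^1_{\infty,1}}\lesssim N$.

By \eqref{eq:tr}, its pressure satisfies $\norm{\Delta_j\nabla\pi}_{L^\infty}\lesssim\norm{\nabla U}_{L^\infty}\|U^\sharp\|_{L^\infty}$, hence $\|\nabla^2\pi\|_{L^\infty}\lesssim N^2$. So the derivative of $\nabla U$ along trajectories is $O(N^2)$. For large $n$, we deduce that $|\D U(t,Y_t(0))|\geq N/2$ up to the time $t_n:=N^{-3/2}$. Consequently, $\mc G(t_n,0)\geq e^{c\sqrt N}$.

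Choose a smooth $\phi\geq0$ with $\norm\phi_{L^p}=1$, supported where $\mc G(t_n,\cdot)\geq e^{c\sqrt N}/2$. For $L\in\N$, define
\[
\sqrt{k_0^L}:=N^{-1}L^{-s}\phi(x)\,(2+\sin Lx_1).
\]
Keep $n$ fixed and let $L\to\infty$. Then $\limsup_L\|\sqrt{k_0^L}\|_{B^s_{p,r}}\lesssim N^{-1}$. Since $s>1$, we also have $k_0^L\to0$ in $B^2_{\infty,1}$. By Lemma \ref{l:lin}, the function $\beta=\sqrt{k^L(t_n)}$ satisfies
\[
\beta\circ X^L_{t_n}=N^{-1}L^{-s}\Big(\phi\sqrt{\mc G(t_n,\cdot)}\,(2+\sin Lx_1)+o(1)\Big).
\]
Set $B=N^{-1}\|\phi\sqrt{\mc G(t_n,\cdot)}\|_{L^p}$. For large $L$, we have $\norm\beta_{L^p}\lesssim BL^{-s}$. Moreover, the difference between $\beta\circ X_{t_n}^L$ and its translate by $\pi e_1/L$ has $L^p$ norm $\gtrsim BL^{-s}$. The map $X^L_{t_n}$ preserves the measure and is $2$-Lipschitz, so $\norm{\nabla\beta}_{L^p}\gtrsim BL^{1-s}$. The interpolation inequality
\[
\norm{\nabla\beta}_{L^p}\lesssim\norm\beta_{L^p}^{1-1/s}\norm\beta_{B^s_{p,r}}^{1/s}
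\]
now gives $\norm\beta_{B^s_{p,r}}\gtrsim B\gtrsim N^{-1}e^{c\sqrt N/2}$. We conclude by taking $L=L(n)$ large enough.
\end{proof}

\begin{proof}[Proof of (iii)]
Write $y=x_2$, and choose $\sigma'$ such that $\max\{2,\sigma\}<\sigma'<s+1$. For $L\in\N$, take
\[
u_0=(\sin y)\,e_1,\qquad k_0^L=L^{-\sigma'}(1+\cos Ly).
\]
Then $k_0^L\to0$ both in $B^\sigma_{p,r}$ and in $B^2_{\infty,1}$. The field $u_0$ is a steady Euler flow, so Lemma \ref{l:lin} applies on every interval $[0,T]$. In particular, the lifespans tend to infinity.

By uniqueness, the solutions only depend on $(t,y)$. Hence $u_2^L=0$ and $\pa_1\pi^L=0$, and
\[
\pa_tu_1^L=\frac\nu{2\om}\,\pa_y\big(k^L\pa_yu_1^L\big),\qquad k^L=k_0^L\big(\mc G(t,y)+o(1)\big),\qquad\pa_yu_1^L=\cos y+o(1).
\]
We test the equation against $\zeta_L=\cos y\,\sin Ly$. By the Riemann-Lebesgue lemma,
\[
\frac{\rm d}{{\rm d}t}\int_\Omega u_1^L\,\zeta_L=-\frac\nu{4\om}\,L^{1-\sigma'}\Big(\int_\Omega\mc G\cos^2y+o(1)\Big).
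\]
The integral $\int_\Omega u_1^L\zeta_L$ vanishes at $t=0$ for $L>2$. Since $\zeta_L$ only has frequencies of size $L\pm1$, this integral is $O\big(L^{-s}\|u^L(t)\|_{B^s_{p,r}}\big)$. For every $t>0$, we obtain $\|u^L(t)\|_{B^s_{p,r}}\geq c(t)\,L^{s+1-\sigma'}$ for large $L$, with $c(t)>0$. The right-hand side tends to infinity.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin: \emph{Fourier analysis and nonlinear partial differential equations}. Springer, 2011.

\bibitem{BL} J. Bourgain, D. Li: \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}. Invent. Math. 201 (2015).

\bibitem{BM} M. Bul\'i\v cek, J. M\'alek: \emph{Large data analysis for Kolmogorov's two-equation model of turbulence}. Nonlinear Anal. Real World Appl. 50 (2019).

\bibitem{CHM} P.-E. Chaudru de Raynal, I. Honor\'e, S. Menozzi: \emph{Sharp Schauder estimates for some degenerate Kolmogorov equations}. arXiv:1810.12227.

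\bibitem{CFS} O. Cuvillier, F. Fanelli, E. Salguero: \emph{Well-posedness of the Kolmogorov two-equation model of turbulence in optimal Sobolev spaces}. arXiv:2306.16014.

\bibitem{DiB} E. DiBenedetto: \emph{Degenerate parabolic equations}. Springer, 1993.

\bibitem{FG1} F. Fanelli, R. Granero-Belinch\'on: \emph{Well-posedness and singularity formation for the Kolmogorov two-equation model of turbulence in 1-D}. J. Dynam. Differential Equations; arXiv:2112.13454.

\bibitem{FG2} F. Fanelli, R. Granero-Belinch\'on: \emph{Finite time blow-up for some parabolic systems arising in turbulence theory}. Z. Angew. Math. Phys. 73 (2022); arXiv:2204.04934.

\bibitem{Gla} G. Glaeser: \emph{Racine carr\'ee d'une fonction diff\'erentiable}. Ann. Inst. Fourier 13 (1963).

\bibitem{GLY} Z. Guo, J. Li, Z. Yin: \emph{Local well-posedness of the incompressible Euler equations in $B^1_{\infty,1}$ and the inviscid limit of the Navier-Stokes equations}. J. Funct. Anal. 276 (2019).

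\bibitem{HWZ} Z. Hao, M. Wu, X. Zhang: \emph{Schauder's estimate for nonlocal kinetic equations and its applications}. arXiv:1903.09967.

\bibitem{Kol} A. N. Kolmogorov: \emph{Equations of turbulent motion in an incompressible fluid}. Izv. Akad. Nauk SSSR Ser. Fiz. 6 (1942).

\bibitem{Kos} P. Kosewski: \emph{Local well-posedness of Kolmogorov's two-equation model of turbulence in fractional Sobolev spaces}. arXiv:2212.11391.

\bibitem{KK1} P. Kosewski, A. Kubica: \emph{Local in time solution to Kolmogorov's two-equation model of turbulence}. arXiv:1906.08020.

\bibitem{KK2} P. Kosewski, A. Kubica: \emph{Global in time solution to Kolmogorov's two-equation model of turbulence with small initial data}. arXiv:1911.07720.

\bibitem{MN} A. Mielke, J. Naumann: \emph{On the existence of global-in-time weak solutions and scaling laws for Kolmogorov's two-equation model for turbulence}. arXiv:1801.02039.

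\bibitem{OR} O. A. Oleinik, E. V. Radkevich: \emph{Second order equations with nonnegative characteristic form}. Plenum Press, 1973.

\bibitem{PP} H. C. Pak, Y. J. Park: \emph{Existence of solution for the Euler equations in a critical Besov space $B^1_{\infty,1}(\R^n)$}. Comm. Partial Differential Equations 29 (2004).

\bibitem{RdF} J. L. Rubio de Francia: \emph{Factorization theory and $A_p$ weights}. Amer. J. Math. 106 (1984).

\bibitem{Tao} T. Tao: \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}. Int. Math. Res. Not. (2001).

\bibitem{Vaz} J. L. V\'azquez: \emph{The porous medium equation. Mathematical theory}. Oxford University Press, 2007.

\end{thebibliography}
}

\end{document}
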